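# The special simplex conjecture of Frankl and Füredi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl and Füredi conjectured in 1987 that, for $k\ge d+1$ and large $n$, a $k$-uniform family on $n$ points with no special $d$-simplex has at most $\binom{n-1}{k-1}$ members. They proved this for $k\ge d+3$ and for $d=2$. We decide all remaining cases. The conjecture is true for $k=d+2$ and for $(k,d)=(4,3)$, and it is false whenever $k=d+1\ge5$.

## 1. Introduction

A *special $d$-simplex* with *centre* $C=\{x_0,\dots,x_d\}$ consists of sets $e_0,\dots,e_d$ such that $e_i\cap C=C\setminus\{x_i\}$ and the sets $e_i\setminus C$ are pairwise disjoint. Let $s(n,k,d)$ be the maximum number of edges in an $n$-vertex $k$-graph with no special $d$-simplex. The *full star*, consisting of all $k$-sets through one vertex, shows that $s(n,k,d)\ge\binom{n-1}{k-1}$.

**Conjecture** (Frankl and Füredi [2]; see also [1]). *If $d\ge2$, $k\ge d+1$ and $n$ is sufficiently large, then $s(n,k,d)=\binom{n-1}{k-1}$.*

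**Previous results.** Frankl and Füredi [2] proved the conjecture for $k\ge d+3$ and for $d=2$. Csákány and Kahn [1] proposed a homological approach to the case $k=d+1$, and proved the bound for $k=3$ and all $n\ge6$. Keller and Lifshitz [6] treated uniformities that are large in terms of $d$ and may grow with $n$. The general theorem of Füredi and Jiang [3] on subgraphs of 2-reducible hypertrees applies to special simplices only when $k\ge d+3$.

The related Erdős–Chvátal simplex conjecture and Keevash–Mubayi simplex-cluster conjecture were recently proved by Huang [5] and by Wu and Feng [7]. Those theorems do not produce a special simplex. To my knowledge, the cases $k\in\{d+1,d+2\}$ were open for every $d\ge3$. We settle all of them.

**Theorem 1.** *For every $k\ge5$ and every $n\ge2k$,*
$$s(n,k,k-1)\ge\binom{n-1}{k-1}+\binom{2k-4}{k}.$$
*Moreover, for fixed $k\ge5$ we have $s(n,k,k-1)-\binom{n-1}{k-1}=\Omega(n^{\lfloor(k-5)/3\rfloor})$.*

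**Theorem 2.** *For $k\ge4$ and sufficiently large $n$, we have $s(n,k,k-2)=\binom{n-1}{k-1}$. Only full stars are extremal.*

**Theorem 3.** *For sufficiently large $n$, we have $s(n,4,3)=\binom{n-1}{3}$. Only full stars are extremal.*

Together with [2], these show that **the conjecture holds if and only if $k\ge d+2$ or $d\le3$.**

**Method.** Füredi, Jiang, Kostochka, Mubayi and Verstraëte [4] obtained exact bounds for certain tight trees by combining the *default weights* of [2] with discharging. We use the same strategy. Default weights give the approximate bound $\binom n{k-1}$, which is the starting point for Theorem 2. For Theorem 3 we keep track of the weight left unused on each triple and discharge it to pairs, by a rule that depends on a random vertex order. One of the configurations in which the weight bound is tight produces the counterexamples.

**Notation.** We identify a $k$-graph $F$ on $V$, where $|V|=n$, with its edge set. We write $D+x$, $D-x$ and $xyz$ for $D\cup\{x\}$, $D\setminus\{x\}$ and $\{x,y,z\}$. The *facets* of a set $C$ are the sets $C-x$ with $x\in C$. The shadow $\partial F$ is the set of facets of edges. For a $(k-1)$-set $D$, let $N(D)=\{x:D+x\in F\}$ be its set of *neighbours*, and let $\deg D=|N(D)|$. Implicit constants depend only on $k$.

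We use a standard weak form of the Kruskal–Katona theorem: a family of $c$ sets of size $r$ has shadow of size at least $c^{(r-1)/r}$. In particular, a graph with $m$ edges has at most $m^{3/2}$ triangles.

## 2. Obstructions and weights

An *obstruction* for a $k$-set $C$ is a set $\mathcal S$ of facets of $C$ such that
$$\Big|\bigcup_{D\in\mathcal S}(N(D)\setminus C)\Big|<|\mathcal S|.$$
By Hall's theorem, $C$ is the centre of a special $(k-1)$-simplex if and only if it has no obstruction.

Suppose that every edge $e$ has an obstruction. Fix one, $\mathcal S(e)$, and let $s(e)=|\mathcal S(e)|$. Each $D\in\mathcal S(e)$ has degree at most $s(e)$. Thus, as in [2], the default weight of $e$, the sum of $1/\deg D$ over its facets, is at least 1.

Give each $(k-1)$-set one unit of weight, and let each edge $e$ take $1/s(e)$ from every member of $\mathcal S(e)$. The weight remaining on $D$ is
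$$r(D)=1-\sum_{e:\,D\in\mathcal S(e)}\frac1{s(e)}\ \ge0.$$
Every edge takes exactly one unit, all of it from the shadow. Hence
$$|F|\le|\partial F|\qquad\text{and}\qquad\sum_D r(D)=\binom n{k-1}-|F|.\tag{1}$$

## 3. Proof of Theorem 1

Call a $j$-graph *free* if it has no special $(j-1)$-simplex. For $j\ge2$ put $g_j(n)=s(n,j,j-1)-\binom{n-1}{j-1}\ge0$.

Let $X$ and $W$ be disjoint sets with $|X|=3$ and $|W|=m$. Take a free $k$-graph $F_0$ and a free $(k-3)$-graph $G$, both on $W$. Define
$$F=F_0\ \cup\ \Big\{e\in\tbinom{X\cup W}{k}:|e\cap X|=2\Big\}\ \cup\ \{X\cup e:e\in G\}.$$
No edge meets $X$ in exactly one vertex. We check that every $k$-set $C$ has an obstruction.

- If $C\cap X=\emptyset$, an obstruction in $F_0$ is also one in $F$.
- If $C\cap X=\{x\}$, the $k-1\ge3$ facets containing $x$ have only the two neighbours in $X-x$.
- If $C\cap X=\{x,x'\}$, the facets $C-x$ and $C-x'$ have only one neighbour outside $C$, the third vertex of $X$.
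- If $X\subset C$, take an obstruction for $C\setminus X$ in $G$ and add $X$ to each of its members.

So $F$ is free. It has $|F_0|+3\binom m{k-2}+|G|$ edges. Vandermonde's identity gives
$$\binom{m+2}{k-1}=\binom{m-1}{k-1}+3\binom m{k-2}+\binom{m-1}{k-4},$$
and therefore
$$g_k(m+3)\ge g_k(m)+g_{k-3}(m).\tag{2}$$

A special $(k-1)$-simplex has $2k$ vertices. For $m\in\{2k-3,2k-2,2k-1\}$ the complete $k$-graph is therefore free, and $g_k(m)=\binom{m-1}k\ge\binom{2k-4}k$. Now (2) proves the first assertion, and hence the second for $k=5,6,7$. Summing (2) raises the exponent by one when $k$ increases by three. ∎

For example, $s(10,5,4)\ge21+105+6=132>126=\binom94$.

**Remark.** For $k=4$ the construction works with $G=\emptyset$, and gives $g_4(7+3j)\ge15-j$. Thus Theorem 3 fails at $n=49$. The same construction gives free 4-graphs with $\binom{n-1}3-n/3+O(1)$ edges that are far from every star, so the usual stability approach is unavailable for Theorem 3.

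## 4. Proof of Theorem 2

Let $n$ be large, and let $F$ have at least $\binom{n-1}{k-1}$ edges and no special $(k-2)$-simplex. The *link* of a $(k-2)$-set $P$ is the graph $\{xy:P+x+y\in F\}$. A special $(k-2)$-simplex is given by a $(k-1)$-set $C$ and pairwise disjoint pairs outside $C$, one from the link of each facet of $C$. It has fewer than $3k$ vertices.

Call $P$ *rich* if its link has a matching of size $4k$, and *poor* otherwise. When building a simplex, pairs for the rich facets can always be chosen greedily at the end.

The link of a poor set $P$ has a vertex cover of size less than $8k$, and so has $O(n)$ edges. Let $K(P)$ be the set of vertices of degree at least $8k$ in this link. Then $K(P)$ lies in the cover, and all but $O(1)$ link edges have exactly one end in $K(P)$. Delete from $F$ the edges corresponding to these exceptions, for every poor $P$. The resulting family $F'$ satisfies $|F\setminus F'|=O(n^{k-2})$.

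**Step 1: all but $O(n^{k-2})$ of the $(k-1)$-sets lie in $\partial F'$.**

By (1), it suffices to show that every $e\in F'$ has an obstruction in $F'$. Otherwise there are distinct vertices $x'\notin e$, one for each $x\in e$, with $e-x+x'\in F'$. Choose $z\in e$ maximizing $\deg_F(e-z)$.

Suppose that a facet $P=e-z-x$ of $e-z$ is poor. Each of the link edges $xz$ and $x'z$ has exactly one end in $K(P)$. The link degree of $x$ is $\deg_F(e-z)$, which is at least the link degree $\deg_F(e-x)$ of $z$. Hence $z\notin K(P)$, and so $x'\in K(P)$.

We can therefore greedily choose disjoint pairs outside $e-z$ for all poor facets, using a pair through $x'$ for $e-z-x$. Adding pairs for the rich facets gives a simplex with centre $e-z$, a contradiction.

**Step 2: some vertex lies in $\Omega(n^{k-1})$ edges.**

No $(k-1)$-set has only rich facets. By Ramsey's theorem and averaging over vertex subsets of constant size, $\Omega(n^{k-1})$ of the $(k-1)$-sets $D$ have only poor facets. Discard those outside $\partial F'$, and those with $y\in K(D-y)$ for some $y\in D$. This discards $O(n^{k-2})$ sets. For each remaining $D$, choose $a(D)$ with $D+a(D)\in F'$. Then $a(D)\in K(P)$ for every facet $P$ of $D$.

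Let $c_a$ count the sets $D$ with $a(D)=a$, and let $m_a$ count the poor sets $P$ with $a\in K(P)$. Then $m_a\ge c_a^{(k-2)/(k-1)}$ and $\sum_a m_a=O(n^{k-2})$. Hence
$$\Omega(n^{k-1})=\sum_a c_a\le O(n^{k-2})\max_a c_a^{1/(k-1)},$$
so some $c_a$ is $\Omega(n^{k-1})$. Fix such a vertex $a$.

**Step 3: $F$ contains almost all of the star at $a$.**

Call a $(k-3)$-set $T\subset V-a$ *bad* if $T+a$ is poor. Let $b$ be the number of bad sets. Then:

$(*)$ *If an edge $e$ avoids $a$, every $(k-2)$-subset $P$ of $e$ contains a bad set.*

Otherwise $P+a$ is a centre: use the pair $e\setminus P$ for the facet $P$, and note that all other facets are rich.

Let $\mathcal A=\{D\in\binom{V-a}{k-1}:D+a\in F\}$. Only $O(n^{k-2})$ members of $\mathcal A$ contain a bad set. Suppose that $D\in\mathcal A$ contains none, and that $D'\in\partial F$ avoids $a$ and shares $k-2$ vertices with $D$. Then $D'\in\mathcal A$ by $(*)$. By Step 1, exchanging a random element of a random member of $\binom{V-a}{k-1}$ for a random new one therefore moves from $\mathcal A$ to its complement with probability $O(1/n)$.

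Take a random sequence of $2k-2$ distinct vertices of $V-a$, and slide a window of length $k-1$ along it. Comparing the first and last windows shows that the density $\alpha$ of $\mathcal A$ satisfies $\alpha(1-\alpha)=O(1/n)$. By Step 2, $1-\alpha=O(1/n)$.

Thus the number $M$ of non-edges containing $a$ is $O(n^{k-2})$. Each bad set lies in $\Omega(n^2)$ of these non-edges, so
$$M=\Omega(bn^2)\qquad\text{and}\qquad b=O(n^{k-4}).$$

**Step 4: no edge avoids $a$.**

Let $G$ be the family of edges avoiding $a$, so that $|G|\ge M$. If $b=0$, then $G=\emptyset$ by $(*)$ and we are done. Suppose that $b>0$. We obtain a contradiction by showing that $|G|=o(bn^2)$.

First, $|G|\le3k|\partial G|$. Otherwise, repeatedly deleting the edges through a $(k-1)$-set of degree at most $3k$ leaves a nonempty family in which every member of the shadow has degree greater than $3k$. Take one of its edges $e$ and a vertex $z\in e$. For each $x\in e-z$, start from $e$ and replace first $x$ and then $z$ by unused vertices. This gives a simplex with centre $e-z$.

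Put $q=k-3$ and $\varepsilon_j=n^{-3^{-j-1}}$. Call a set of size $j\le q$ *heavy* if it lies in at least $\varepsilon_jn^{q-j}$ bad sets. Bad sets are heavy, and the empty set is not. Call the minimal heavy sets *kernels*.

By $(*)$, every facet of a set $D\in\partial G$ contains a kernel. So $D$ contains two distinct kernels $S$ and $S'$. Let $j=|S|$, $j'=|S'|$ and $i=|S\cap S'|$. By minimality, $i<\min(j,j')$ and $S\cap S'$ is not heavy. For given $i,j,j'$, there are

- $O(bn^{j-q}/\varepsilon_j)$ choices for $S$;
- then $O(n^{j'-i}\varepsilon_i/\varepsilon_{j'})$ choices for $S'$;
- then at most $n^{k-1-j-j'+i}$ choices for the rest of $D$.

The product is $O(bn^2\varepsilon_i/(\varepsilon_j\varepsilon_{j'}))$, and $\varepsilon_i/(\varepsilon_j\varepsilon_{j'})\le\varepsilon_i/\varepsilon_{i+1}^2=\varepsilon_{i+1}=o(1)$. Hence $|\partial G|=o(bn^2)$, as required. ∎

## 5. Proof of Theorem 3

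Let $n$ be large, and let $F$ be a 4-graph with at least $\binom{n-1}3$ edges and no special 3-simplex. Every 4-set has an obstruction. Define $\mathcal S(e)$, $s(e)$ and $r(D)$ as in Section 2.

Call a triple *large* if its degree is at least 5, and *small* otherwise. Obstructions contain only small triples. So every 4-set has a small facet, and $r(D)=1$ for large $D$. Call a small triple *defective* if $r(D)>0$, in which case $r(D)\ge1/12$. If there are $\ell$ large and $Z$ defective triples, then (1) gives
$$\ell+Z/12\le\binom{n-1}2.\tag{3}$$

We first classify the configurations that leave no weight on small triples. Two discharging arguments then show that only $o(n)$ small triples lie outside such configurations. A final averaging shows that there are none.

### 5.1 Four configurations

- A **pendant edge** is an edge $D+a$ with $N(D)=\{a\}$ whose other three facets are large. We call $D$ a *leaf* with *apex* $a$.
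- A **cell** consists of a triple $X$ and a disjoint pair $P$ such that $N(P+x)=X-x$ for all $x\in X$, and all triples with two vertices in $X$ and one in $P$ are large. We call $P+x$ a *cell triple* with *owner* $x$.
- A **pentagon** is a cyclically ordered 5-set $U$ whose five triples of consecutive vertices are large, and whose other five triples $D$ satisfy $N(D)=U\setminus D$.
- A **block** is a 7-set $U$ with $N(D)=U\setminus D$ for every triple $D\subset U$.

In a cell, $X$ has degree 0. Indeed, for each of the two vertices $p\in P$, the set $X+p$ has three large facets, which forces $N(X)\subseteq\{p\}$.

Call the small triples of pentagons and blocks *sealed*. A triple is *regular* if it is large, a leaf, a cell triple or sealed. Otherwise it is *irregular*; in particular, triples of degree 0 are irregular. Let $I$ be the number of irregular triples.

A small regular triple $D$ determines its configuration, whose vertex set is $D\cup N(D)$. An edge with a small regular facet is pendant, or lies in a cell or pentagon and has exactly two large facets, or lies in a block and has none.

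**Lemma 4.** $I=O(Z)$.

*Proof.* Join two small triples if they lie in a common edge. This graph has maximum degree at most 12. It therefore suffices to show that a small triple $D$ is regular if no defective triple lies within distance 35 of it.

If a small triple $D'$ is not defective, then $\deg D'\ge1$, and every edge $e\supset D'$ satisfies $D'\in\mathcal S(e)$ and $s(e)=\deg D'$. Two such triples in a common edge $e$ thus have the same $s(e)-1$ neighbours outside $e$.

Put $j=\deg D$ and $U=D\cup N(D)$. It follows that $D'\cup N(D')=U$ for every $D'$ within distance 35 of $D$. Since $U$ has at most 35 triples, these $D'$ form the whole component of $D$.

Their complements in $U$ form a $j$-graph $\mathcal T$ on $j+3$ vertices, which is connected through intersections of size $j-1$. If a $(j-1)$-set $S$ lies in a member of $\mathcal T$, then $U\setminus S$ is an edge with exactly $j$ small facets. So $S$ lies in exactly $j$ members of $\mathcal T$, and the other $j$-subsets of $U$ containing $S$ have large complements.

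- If $j=1$, we obtain a pendant edge.
- If $j=2$, then $\mathcal T$ is a cycle. A triangle gives a cell, and a 5-cycle gives a pentagon. The vertex set of a 4-cycle would have four large facets, which is impossible.
- If $j=3$, each nonempty vertex link of $\mathcal T$ is a cubic graph on at most five vertices, hence is $K_4$. So $\mathcal T$ consists of all triples of a 5-set. All triples of that 5-set are then large, which is impossible.
- If $j=4$, then $\mathcal T$ is complete and $U$ is a block. ∎

The next lemma uses the obstructions of non-edges. Note that a facet of a non-edge $C$ has no neighbour in $C$.

**Lemma 5.** *Let $C$ be a 4-set that is not an edge.*

*(a) If two regular facets of $C$ have the same 2-element neighbourhood, they are cell triples with the same owner.*

*Suppose further that all four facets of $C$ are regular.*

*(b) If no facet is large or a leaf, then two facets are cell triples with the same owner.*

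*(c) If one facet $T$ is sealed and another is large, then the other two are leaves. They have the same apex if $T$ lies in a block.*

*(d) At most two facets are sealed.*

*Proof.* (a) Let the facets meet in the pair $P$ and have neighbourhood $\{a,b\}$. Their configurations have different vertex sets, both containing $P+a+b$. If this set were an edge, a small facet of it would belong to both configurations. So it is not an edge. Hence both configurations are cells, and the two owners $x,x'$ lie in $P$. If $x\ne x'$, then $xab$ has degree 0 by the first cell and is large by the second, a contradiction.

(b) All facets have degree 2 or 4, and those of degree 4 lie in no obstruction for $C$. An obstruction therefore consists of three facets with the same 2-element neighbourhood, or of four facets whose neighbourhoods are 2-subsets of a 3-set. In both cases (a) applies.

(c) An obstruction has size 2 or 3. One of size 2 consists of two leaves with the same apex. One of size 3 forces $\deg T=2$, with the neighbourhoods of the other two members contained in $N(T)$. By (a), both are leaves.

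(d) Let $C=uyzw$, and suppose that $uyz$, $uyw$ and $uzw$ are sealed. By (a), an obstruction must consist of all four facets, and
$$N(uyz)=\{a,b\},\qquad N(uyw)=\{a,c\},\qquad N(uzw)=\{b,c\}$$
for distinct $a,b,c$. Again by (a), $yzw$ is a leaf, and by symmetry we may take its apex to be $a$. Then $azw$ is large. Since every 4-subset of a pentagon is an edge, the triples $uaz$, $uaw$ and $uzw$ have the distinct neighbours $y$, $c$ and $b$, respectively. So $uazw$ is a centre, a contradiction. ∎

### 5.2 Blocks and pentagons are rare

Let $\Gamma$ be the graph of pairs that lie in an irregular triple. It has at most $3I$ edges.

**Lemma 6.** *There are $O(I^{3/2})$ blocks.*

*Proof.* Call a block *exceptional* if one of its triples contains no edge of $\Gamma$. Since the Ramsey number $R(3,3)$ is 6, every other block contains a triangle of $\Gamma$, and this triangle determines the block. There are at most $(3I)^{3/2}$ such blocks.

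Let $U$ be exceptional, and let $T\subset U$ be a triple containing no edge of $\Gamma$. For $w\notin U$, the set $T+w$ is a non-edge with regular facets. Suppose that one of them is large. By Lemma 5(c), two others are leaves with a common apex $a$. Then $T+a$ has two large facets, so $a\notin U$, and this contradicts Lemma 5(c).

Thus no pair of $T$ lies in a large triple, and consequently none lies in a leaf. An obstruction for $T+w$ must then consist of the three facets containing $w$, all with the same 2-element neighbourhood. By Lemma 5(a), they are cell triples owned by $w$. In particular a cell exists, so $I\ge1$.

Suppose that $U'$ is another exceptional block, with triple $T'$. By the preceding paragraph, no pair of $T$ lies in $U'$, and no pair of $T'$ lies in $U$. Choose pairs $P\subseteq T\setminus U'$ and $P'\subseteq T'\setminus U$. The facets of $P\cup P'$ are cell triples with four different owners. This set is not an edge, since an edge of a cell has large facets. That contradicts Lemma 5(b). So there is at most one exceptional block, and none if $I=0$. ∎

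Call a triple *thin* if it is irregular, or if it is large with degree at most $0.9n$. Let $Y$ be the number of thin triples.

**Lemma 7.** *There are at most $6Y\sqrt n$ pentagons.*

*Proof.* Let $\theta(P)$ count the thin triples containing the pair $P$. Every pair of a pentagon lies in one of its sealed triples, so a pair lies in at most $n$ pentagons. Hence at most $3Y\sqrt n$ pentagons contain a pair with $\theta(P)>\sqrt n$.

Two consecutive large triples of a pentagon share a pair, and their union is an edge that determines the pentagon. So, among the remaining pentagons, at most
$$\sum_{P:\,\theta(P)\le\sqrt n}\theta(P)^2\le3Y\sqrt n$$
have two consecutive large triples that are both thin. We show that there are no further pentagons.

A further pentagon can be labelled cyclically as $U=\{1,\dots,5\}$ so that $125$, $145$ and $234$ are not thin. Its sealed triples are $124,134,135,235,245$. Call $w\notin U$ *good* if it is a neighbour of $125$, $145$ and $234$, and no triple $P+w$ with $P\subset U$ is thin. There are at least $0.7n-10\sqrt n-5$ good vertices.

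Let $w$ be good. The edge $234w$ has only regular facets, and $234$ is large. So one of $23w$, $24w$, $34w$ is also large.

If $24w$ is large, then Lemma 5(c), applied to $124w$ and $245w$, shows that $12w$ and $25w$ are leaves. This is impossible, as both lie in the edge $125w$.

If $23w$ is large, then Lemma 5(c) for $235w$ shows that $25w$ is a leaf. So $125w$ is pendant and $12w$ is large. Lemma 5(c) for $124w$ then shows that $24w$ is a leaf, so $234w$ is pendant and $34w$ is large. By the symmetry $1\leftrightarrow5$, $2\leftrightarrow4$, if $34w$ is large then so is $23w$.

Thus $12w$, $23w$ and $34w$ are large for every good $w$. They are not thin, so they have a common good neighbour $w'$. In the set $23ww'$, the facets $23w$ and $23w'$ are large, while $2ww'$ has neighbour 1 and $3ww'$ has neighbour 4. So $23ww'$ is a centre, a contradiction. ∎

### 5.3 Discharging along a random order

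Say that a pair $P$ *skips* a vertex $v\notin P$ if $P+v$ is sealed or is a cell triple owned by $v$. Let $R(P)$ be the set of vertices not skipped by $P$, including the two vertices of $P$. Put $\rho(P)=|R(P)|$, and let $t(v)$ be the number of pairs that skip $v$.

**Lemma 8.** *For $m\ge1$, the number of pairs with $\rho(P)\le m$ is $O(m^2+I^{3/4})$.*

*Proof.* Let these pairs form a graph $H$ with $h$ edges and maximum degree $\Delta$. Let $u$ have degree $\Delta$ in $H$, with neighbourhood $S$.

At most $m\Delta$ pairs $yz\subseteq S$ satisfy $z\in R(uy)$ or $y\in R(uz)$. For every other pair, $uyz$ is sealed, because a cell triple has only one owner. Among the triples of $S$ containing only pairs of this second kind, at most $4\binom\Delta2$ form an edge with $u$. The others are irregular by Lemma 5(d). Hence
$$\binom\Delta3\le I+(m+2)\Delta^2,$$
and so $\Delta=O(m+I^{1/3})$.

For at most $2hm\Delta$ ordered pairs $(P,P')$ of edges of $H$, either $P'$ meets $R(P)$ or $P$ meets $R(P')$. In all other cases $P\cup P'$ is a 4-set whose facets are sealed or are cell triples with distinct owners. By Lemma 5(b) it is an edge. It has no large facet, so it lies in a block. Lemma 6 gives $h^2\le2hm\Delta+O(I^{3/2})$, and the bound follows. ∎

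**Lemma 9.** *All but $O(1)$ vertices $v$ satisfy $I=O(\sqrt{t(v)}+1)$. In particular, $I=O(n)$.*

*Proof.* We may assume that $I\ge1$. Order $V$ with $v$ first, and let $f(P)$ be the first vertex of $R(P)$. Say that $P$ *succeeds* if $f(P)\notin P$ and $P+f(P)$ is regular. A successful pair $P$, with $u=f(P)$, takes one unit of weight from large triples as follows.

- If $P+u$ is large, then $P$ takes 1 from $P+u$ *directly*.
- Otherwise $P+u$ is a leaf, or a cell triple with owner in $P$. For each $a\in N(P+u)$ the triple $P+a$ is large, and $P$ takes $1/\deg(P+u)$ from it *indirectly*.

We claim that each large triple $D$ gives away at most 1.

Suppose that $P\subset D$ takes from $D$ indirectly, with $u=f(P)$. Then $D+u$ is a pendant edge or an edge of a cell. No pair $P'\subset D$ skips $u$: otherwise $P'+u$ would be a cell triple owned by $u$, and $D$ would be another cell triple of the same cell. Hence
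$$f(P')\le f(P)\quad\text{for all pairs }P'\subset D.\tag{4}$$
It follows that all pairs taking indirectly from $D$ use the same vertex $u$. They correspond to distinct small facets of $D+u$, so together they take at most 1.

If $P'=D-x$ takes from $D$ directly, then $x=f(P')$ is the first vertex of $D$. So there is at most one such pair. A pair $P$ that also took from $D$ indirectly would contain $x$, giving $f(P)<x=f(P')$, contrary to (4). This proves the claim.

Thus at most $\ell$ pairs succeed. By (3), **at least $Z/12$ pairs avoiding $v$ fail.**

Now order $V-v$ uniformly at random. Let $i(v)$ and $i(P)$ count the irregular triples containing $v$ and $P$, respectively. A pair that avoids $v$ and does not skip $v$ fails only if $P+v$ is irregular. If $P$ skips $v$, then $f(P)$ is uniform in $R(P)$. Taking expectations,
$$\frac Z{12}\le i(v)+\sum_{P\text{ skips }v}\frac{2+i(P)}{\rho(P)}.$$

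We have $i(P)\le\rho(P)$ and $\sum_Pi(P)=3I$. Splitting at $\rho(P)=I^{1/3}$ and using Lemma 8 gives $\sum_Pi(P)/\rho(P)=O(I^{3/4})$.

Write $t=t(v)$. In the sum of $1/\rho(P)$ over the pairs that skip $v$, those with $\rho(P)>\sqrt t$ contribute at most $\sqrt t$. By Lemma 8, those with $2^{j-1}<\rho(P)\le2^j$ contribute $O(2^j+2^{-j}I^{3/4})$. Summing over the $j\ge1$ with $2^{j-1}<\sqrt t$, and using Lemma 4, we obtain
$$cI\le i(v)+O(\sqrt t+I^{3/4})$$
for an absolute constant $c>0$. At most $6/c$ vertices have $i(v)>cI/2$. All other vertices satisfy the lemma. ∎

### 5.4 A vertex that is rarely skipped

**Lemma 10.** $I=o(n)$.

*Proof.* We know that $I=O(n)$ and $Y\le I+\ell=O(n^2)$. By Lemmas 6 and 7, all but $O(n^{5/2})$ triples are leaves or cell triples.

Let $m_a$ count the large triples containing $a$, and let $A=\{a:m_a\ge n^{3/2}\}$. Then $\sum_a m_a=O(n^2)$ and $|A|=O(\sqrt n)$. A leaf with apex $a$ is a triangle in the graph of pairs $P$ with $P+a$ large. So the number of leaves with apex outside $A$ is at most
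$$\sum_{a\notin A}m_a^{3/2}=O(n^{11/4}).$$

Call a pair *light* if it avoids $A$ and is not in $\Gamma$. All but $O(n^{3/2})$ pairs are light. A *witness* for a pair $P$ is a triple containing $P$ that is either a leaf with apex in $A$ or a cell triple with owner in $P$.

If $P$ has no witness, then for each $z\in R(P)\setminus P$ the triple $P+z$ is large, irregular, or a leaf with apex outside $A$. The sum of $\rho(P)$ over such pairs is therefore $O(n^{11/4})$. Splitting at $\rho(P)=n^{11/12}$ and using Lemma 8, we see that only $O(n^{11/6})$ pairs have no witness.

We now discharge a second time. Each large triple divides one unit equally among its light pairs, if it has any. A light pair $P$ with witness $T$ receives at least 1 from the triples $P+a$ with $a\in N(T)$:

- If $T$ is a leaf, then $P$ is the only light pair in $P+a$.
- If $T$ is a cell triple, each of the two triples $P+a$ contains an edge of $\Gamma$, because the triple $X$ of the cell has degree 0. So each gives $P$ at least $1/2$.

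The total distributed is at most $\ell\le\binom n2$. Hence all but $o(n^2)$ pairs are light, have a witness, and receive less than $4/3$. Call these pairs *normal*. Every large triple containing a normal pair $P$ gives it at least $1/3$, so
$$N(T)=\{a:P+a\text{ is large}\}\quad\text{for every witness }T\text{ of }P.\tag{5}$$

Draw an arc $u\to y$ if $uy$ is normal and lies in a cell triple owned by $u$. In that case the set in (5) is a pair $ab$ such that $uab$ has degree 0 and $yab$ is large. Therefore $u\to y$ and $y\to u$ cannot both hold.

Call a triple *ordinary* if its three pairs are normal and it is a cell triple or a leaf with apex in $A$. All but $o(n^3)$ triples are ordinary. Moreover,
$$u\to y\to z\ \text{ and }\ uyz\text{ ordinary}\quad\Longrightarrow\quad u\to z.\tag{6}$$
Indeed, $uyz$ is not a leaf, by (5) applied to $uy$. Its owner is neither $y$ nor $z$, since there are no opposite arcs. So its owner is $u$.

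We can choose $\eta=o(1)$ and a set $V_0$ of $n-o(n)$ vertices, each of which satisfies Lemma 9 and lies in at most $\eta n^2$ non-ordinary triples. Let $u$ have the smallest out-degree among the vertices of $V_0$, say $p$. Sum the out-degrees of the out-neighbours of $u$. By (6),
$$(p-o(n))\,p\le\binom p2+\eta n^2,$$
so $p=o(n)$. If $P$ skips $u$ and $P+u$ is ordinary, then both vertices of $P$ are out-neighbours of $u$. Thus $t(u)\le\binom p2+\eta n^2=o(n^2)$, and Lemma 9 gives $I=o(n)$. ∎

### 5.5 Completing the proof

Fix a vertex $v$. The number of triples $D$ with $v\notin D\cup N(D)$ is $\binom{n-1}3$ minus the number of edges containing $v$. Only edges avoiding $v$ take weight from these triples. By the definition of $r$,
$$\binom{n-1}3-|F|=\sum_{D:\,v\notin D\cup N(D)}r(D)\;-\sum_{e\in F:\,v\notin e}\frac{|\{D\in\mathcal S(e):v\in N(D)\}|}{s(e)}.\tag{7}$$

Let $B$ be the union of all irregular triples, so that $|B|=o(n)$ by Lemma 10. Sum (7) over all $v\notin B$. The left side is at most 0.

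In the first sum on the right, each defective triple and each thin large triple contributes $\Omega(n)$. By Lemma 4, the total is $\Omega(Yn)$.

In the second sum, an edge contributes at most 1 for each of at most three vertices $v$. A pendant edge contributes nothing. An edge of a cell also contributes nothing, because the only possible $v$ lies in the triple $X\subseteq B$ of the cell. Every other edge lies in a block or a pentagon, or has a small irregular facet. By Lemmas 6, 7 and 10, and since $I\le Y$, the total is
$$O(I^{3/2}+Y\sqrt n+I)=O(Y\sqrt n).$$

For large $n$, these estimates force $Y=0$. There are then no irregular triples, cells, blocks or pentagons, so every edge is pendant. The second sum in (7) vanishes for every $v$. Hence $|F|=\binom{n-1}3$, and every large triple $D$ has $N(D)=V\setminus D$.

Take a leaf $xyz$ with apex $a$, and any $w\notin\{a,x,y,z\}$. Then $axyw$, $axzw$ and $ayzw$ are edges. So $axy$, $axw$ and $ayw$ all have degree at least 2, and the leaf of the pendant edge $axyw$ must be $xyw$. Exchanging one vertex at a time, we find that every triple avoiding $a$ is a leaf with apex $a$. Thus $F$ is the full star at $a$. ∎

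## 6. Concluding remark

For $k\ge5$, Theorem 1 and (1) place the excess $s(n,k,k-1)-\binom{n-1}{k-1}$ between $\Omega(n^{\lfloor(k-5)/3\rfloor})$ and $\binom{n-1}{k-2}$. We do not determine its order of magnitude.
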